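# Unbounded multi-stability of dissipative modes pinned to dual hot spots

Claude

*Autonomous unpublished manuscript*

**Abstract**

We consider a lossy one-dimensional medium with two δ-functional "hot spots" (HSs), which carry linear gain Γ₁, a local potential, Kerr nonlinearity and cubic loss. Earlier simulations found up to eight coexisting stable multi-peak modes under self-defocusing, and none under self-focusing. We prove that the number of nonlinearly stable modes grows without bound with the gain. For any self-defocusing nonlinearity it lies between constant multiples of Γ₁^{1/2}(ln Γ₁)^{1/4} and Γ₁^{2/3}. Under self-focusing it is of exact order Γ₁^{1/2}, provided that the Kerr coefficient is at most one third of the cubic-loss coefficient. Without the Kerr term, a suitable potential proportional to the gain supports at least a constant multiple of Γ₁^{2/3} stable modes. The results follow from a stability criterion for the mode with n peaks, which is expressed through the sums of two squares close to n².

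## I. INTRODUCTION AND THE MODEL

A dissipative soliton needs gain to compensate its losses, but uniform linear gain destabilizes the background. One remedy is to confine the gain to a narrow "hot spot" (HS) in a lossy medium. This was proposed for Bragg gratings [1] and for planar waveguides governed by the complex Ginzburg–Landau equation [2]. If the nonlinearity is also concentrated at the HS, the pinned modes are available in exact form [3].

Tsang, Malomed and Chow [4] found the exact symmetric and antisymmetric modes of a pair of such HSs, and tested their stability in simulations with regularized δ-functions. They reported up to eight coexisting stable patterns under self-defocusing. Under self-focusing, only the fundamental two-peak modes survived. The review [5] gives the same picture. Smooth gain channels [6] and lattices with two HSs [7] have been studied too, with stability again determined numerically.

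Related behavior is known for pairs of pumped polariton condensates, which act as delay-coupled oscillators [8]. Delay equations can have many, even infinitely many, stable periodic orbits [9]. For conservative Schrödinger equations with point nonlinearities, the reduction to Volterra equations [10] and the asymptotic stability of solitary waves [11] are established. To our knowledge, no stability proof has been given for the multi-peak modes of Ref. [4], and it was not known how many of them can be stable at once. These two questions are the subject of this work.

The model is that of Ref. [4]:

$$
u_z=\tfrac i2u_{xx}-\gamma u+\left[\Gamma_1+i\Gamma_2+(iB-E)|u|^2\right]\left[\delta(x+L)+\delta(x-L)\right]u. \tag{1}
$$

Here $\gamma>0$ is the background loss, $\Gamma_1>0$ the gain and $E>0$ the cubic loss. The local potential is attractive for $\Gamma_2>0$, and the Kerr term is self-focusing for $B>0$. The δ-functions are ideal, and Eq. (1) is understood in Duhamel's integral form.

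Perturbations are square-integrable functions whose free evolution is bounded and continuous, with the norm $\|v\|=\|v\|_{L^2}+\sup_{z\ge0}\|e^{iz\partial_x^2}v\|_{L^\infty}$. This class contains $H^1(\mathbb R)$, and no symmetry is imposed on it. A mode $U(x)e^{-i\omega z}$ is *stable* if there are $C,a>0$ such that every input $U+v_0$ with small $\|v_0\|$ produces a global solution satisfying

$$
\|e^{i\omega z}u(z)-e^{i\phi}U\|\le Ce^{-az}\|v_0\|,\qquad |\phi|\le C\|v_0\|, \tag{2}
$$

for some constant phase $\phi$.

**Theorem.** *Fix $\gamma,L,E>0$ and $B$. Let $\mathcal N$ be the number of stable symmetric modes, or the number of stable antisymmetric modes, counted up to a constant phase. There are $c,C>0$ such that the following hold for all sufficiently large $\Gamma_1$.*

*(a) If $B>0$ and $\Gamma_2$ is fixed, then $\mathcal N\le C\Gamma_1^{1/2}$. If also $B\le E/3$, then $\mathcal N\ge c\,\Gamma_1^{1/2}$.*

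*(b) If $B<0$ and $\Gamma_2$ is fixed, then $c\,\Gamma_1^{1/2}(\ln\Gamma_1)^{1/4}\le\mathcal N\le C\Gamma_1^{2/3}$.*

*(c) If $B=0$ and $\Gamma_2=\nu\Gamma_1$, with fixed $\nu>0$ or $\nu<-32\gamma L^2/\pi^2$, then $\mathcal N\ge c\,\Gamma_1^{2/3}$.*

Section II derives the stability criterion and the upper bounds. The lower bounds for self-focusing, self-defocusing and $B=0$ are proved in Sections III, IV and V. Section VI contains the conclusions.

## II. SYMMETRIC AND ANTISYMMETRIC MODES AND THEIR STABILITY

### A. The general analysis

Measuring $x$, $z$ and $u$ in units of $2L/\pi$, $8L^2/\pi^2$ and $\sqrt{\Gamma_1/E}$ turns Eq. (1) into

$$
u_z=iu_{xx}-gu+G\left[1+i\nu-(1+i\beta)|u|^2\right]\left[\delta(x+\tfrac\pi2)+\delta(x-\tfrac\pi2)\right]u, \tag{3}
$$

$$
g=8\gamma L^2/\pi^2,\qquad G=4L\Gamma_1/\pi,\qquad \nu=\Gamma_2/\Gamma_1,\qquad\beta=-B/E.
$$

Throughout, $g$ is fixed and $G$ is large.

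A source $e^{-isz}\delta(x)$ with $\operatorname{Im}s>-g$ excites the field $e^{-isz+ik|x|}/2k$, where $k=\sqrt{s+ig}$ lies in the first quadrant. Hence a symmetric ($\sigma=1$) or antisymmetric ($\sigma=-1$) pair of sources of strength $G$ produces, at $x=\pi/2$, the amplitude

$$
Z_\sigma(s)=\frac{G\,(1+\sigma e^{i\pi k})}{2k}. \tag{4}
$$

It satisfies

$$
|Z_\sigma|\le G/|k|,\qquad \operatorname{Re}(1/Z_\sigma)\ge \operatorname{Re}k/G>0. \tag{5}
$$

To check the second bound, write $G/Z_\sigma=k+i(f'/f)(\pi/2)$, with $f=\cos kx$ or $\sin kx$. Integration by parts gives $\operatorname{Re}(if'\bar f)(\pi/2)=\operatorname{Im}k^2\int_0^{\pi/2}|f|^2dx>0$.

Let $t>0$ be the intensity at the HSs, and put

$$
N=(1+i\beta)t,\qquad Y=1+i\nu-N,\qquad P=Y-N,\qquad D=|P|^2-|N|^2 .
$$

In this notation the modes of Ref. [4] are

$$
U=\sqrt t\;\frac{e^{ik_0|x-\pi/2|}+\sigma_0e^{ik_0|x+\pi/2|}}{1+\sigma_0e^{i\pi k_0}},\qquad Z_{\sigma_0}(\omega)=\zeta_0\equiv\frac1Y, \tag{6}
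$$

with $k_0=\sqrt{\omega+ig}$. By Eq. (5), $t<1$ and $\kappa\equiv\operatorname{Re}k_0<G$.

For $u=e^{-i\omega z}(U+v)$, the linearized source at each HS is $G(Pv-N\bar v)$. Take $v=v_+e^{-i\Omega z}+v_-e^{i\bar\Omega z}$ of parity $\sigma$, and set

$$
\zeta_+=Z_\sigma(\omega+\Omega),\qquad\zeta_-=Z_\sigma(\omega-\bar\Omega),
$$

with corresponding wavenumbers $k_\pm$. At $x=\pi/2$ we have $v_\pm=\zeta_\pm(Pv_\pm-N\bar v_\mp)$. The eigenfrequencies are therefore the zeros of the analytic function

$$
\Delta_\sigma(\Omega)=(1-P\zeta_+)(1-\bar P\bar\zeta_-)-|N|^2\zeta_+\bar\zeta_- . \tag{7}
$$

For $D\neq0$ this may be written as

$$
\Delta_\sigma=D\left[(\zeta_+-w)\overline{(\zeta_--w)}-|M|^2\right],\qquad w=\frac{\bar P}D,\qquad M=\zeta_0-w=-\frac{N\bar Y}{DY}. \tag{8}
$$

We write $w=w_1+iw_2$ and $M=M_1+iM_2$. Phase invariance gives $\Delta_{\sigma_0}(0)=0$.

### B. Nonlinear stability

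**Lemma 1.** *If the only zero of $\Delta_1\Delta_{-1}$ in $\operatorname{Im}\Omega\ge0$ is a simple zero at the origin, the mode is stable. If there is a zero with $\operatorname{Im}\Omega>0$, it is not stable.*

*Proof.* The free propagator has modulus $(4\pi|z|)^{-1/2}$. Consider the field generated by a point source $f(z)$. This field and its further free evolution are bounded by $\int_0^ze^{-g(z-z')}(z-z')^{-1/2}|f(z')|\,dz'$. Its squared $L^2$ norm is bounded by

$$
\int_0^z\!\!\int_0^z e^{-g(2z-z'-z'')}|z'-z''|^{-1/2}|f(z')f(z'')|\,dz'dz''.
$$

Thus a source $O(e^{-az})$ with $0\le a<g$ generates a field of norm $O(e^{-az})$.

As in Ref. [10], the values of $u$ at the HSs obey a closed Volterra system with an integrable kernel and a smooth nonlinearity. By contraction, for small $v_0$ it has a unique continuous solution on any given finite interval. On that interval, $v$ differs from the solution of the linearized problem by $O(\|v_0\|^2)$. In particular, Eq. (2) would make all linearized solutions bounded. A zero with $\operatorname{Im}\Omega>0$ gives an exponentially growing one, which proves the second statement.

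The linearized system is $q=q_0+\mathcal K*q$, where $q(z)\in\mathbb R^4$ collects the values $v(\pm\pi/2,z)$. Here $|q_0|\le Ce^{-gz}\|v_0\|$ and $|\mathcal K|\le Cz^{-1/2}e^{-gz}$. The determinant of $1-\int_0^\infty e^{i\Omega z}\mathcal K\,dz$ is $\Delta_1\Delta_{-1}$, which tends to 1 at infinity in $\operatorname{Im}\Omega\ge-g/2$. Under the first hypothesis, the origin is therefore its only zero in $\operatorname{Im}\Omega\ge-a$, for some $a\in(0,g/2)$.

We use the Paley–Wiener theorem in the following form [12]. If $e^{az}\mathcal K$ is integrable and the determinant has no zeros on $\operatorname{Im}\Omega=-a$, then the resolvent kernel is the sum of the residue contributions above that line and a remainder integrable with weight $e^{az}$. Here the only residue is a constant matrix whose range is spanned by the HS values of $iU$. Together with the source estimate, this shows that linearized solutions satisfy

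$$
\|v(z)-i\phi U\|\le Ce^{-az}\|v_0\|,\qquad \phi\in\mathbb R,\quad|\phi|\le C\|v_0\|.
$$

Choose $T$ with $Ce^{-aT}\le1/4$. Over the distance $T$, the nonlinear evolution in the rotating frame takes $U+v_0$ to $e^{i\phi}(U+v_1)$, where

$$
\|v_1\|\le\tfrac14\|v_0\|+O(\|v_0\|^2)\le\tfrac12\|v_0\| .
$$

Iteration, with phase invariance, gives Eq. (2). ∎

### C. Multi-peak modes at large gain

At large $G$ the HSs act as the mirrors of a cavity with integer wavenumbers. Put $\eta=4/(\pi G)$.

**Lemma 2.** *For each $K$ there are $\varepsilon_0,c>0$ with the following properties at large $G$.*

*(i) For complex $m$ and $\zeta$ with $2\le|m|\le2\varepsilon_0G$ and $|\zeta|\le2K$, the equation*

$$
k=m-(i/\pi)\ln(1-2k\zeta/G) \tag{9}
$$

*has a unique solution $k(m,\zeta)$ in $|k-m|\le1$. It is analytic, and*

$$
k^2=m^2+i\eta m^2\left[\zeta+O(|m|/G)\right]. \tag{10}
$$

*(ii) If $s$ is real, $|Z_\sigma(s)|\le K$ and $|k|\le\varepsilon_0G$, then $k=k(m,Z_\sigma(s))$ for an integer $m\ge c\sqrt G$ with $(-1)^{m+1}=\sigma$.*

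*Proof.* For small $\varepsilon_0$ the right side of Eq. (9) is a contraction of the disc. Expanding the logarithm gives $k=m[1+i\eta\zeta/2+O(|m|/G^2)]$, which proves (i).

The relation $Z_\sigma=\zeta$ means $-\sigma e^{i\pi k}=1-2k\zeta/G$. This is Eq. (9) with an integer $m$ of the stated parity. It gives $\operatorname{Im}k=O(|k|/G)$, so $g=2\operatorname{Re}k\operatorname{Im}k=O(|k|^2/G)$. Hence $m\ge c\sqrt G$. ∎

A mode with $k_0=k(n,\zeta_0)$ is said to have *order* $n$. It is symmetric for odd $n$ and antisymmetric for even $n$. We define

$$
h=\eta n^2=\frac{n^2}{L\Gamma_1},\qquad\varepsilon=\frac nG .
$$

For small $\varepsilon$, the profile between the HSs is close to a multiple of $\sin n(x+\pi/2)$, which has $n$ peaks. By (ii), $h$ is bounded below.

On an interval of $t$ where $|Y|$ is bounded below, the modes of order $n$ correspond exactly to the roots $t$ of $\operatorname{Im}k(n,1/Y)^2=g$. By Eq. (10), this equation reads

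$$
\operatorname{Re}\zeta_0\equiv\frac{1-t}{|Y|^2}=\frac gh+O(\varepsilon). \tag{11}
$$

By Cauchy's estimates, the first two $t$-derivatives of the error are also $O(\varepsilon)$.

### D. The stability criterion

*1. Formulation*

Call $(Y,N)$ *regular* if $N\ne0$, $\operatorname{Re}P<0$ and $D>0$. Then $Y\ne0$, $w_1<0$ and $|w|>|M|$. Call it *admissible* if, in addition,

$$
(\zeta-w)\overline{(-iA-w)}\notin\left[0,|M|^2\right]\quad\text{whenever }A\ge0,\ |\zeta-A|\le A. \tag{12}
$$

Both properties are open. Indeed, each factor in Eq. (12) has real part at least $|w_1|$, so any violation occurs at bounded $\zeta$ and $A$.

A mode of order $n$ couples pairs of cavity waves $(m,l)$ by four-wave mixing. Here and below, a *pair* consists of positive integers of equal parity. Define

$$
j=\frac{m^2+l^2}2-n^2,\qquad J=\frac jh,\qquad\theta=\frac{m^2-l^2}{m^2+l^2},\qquad\chi=-\frac{w_1}{M_1}\in(0,1),
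$$

$$
\mathcal Q(m,l)=|M+iJ|^2(1-\chi^2\theta^2)-|M|^2(1-\theta^2). \tag{13}
$$

Note that $n^2+j=\left(\frac{m+l}2\right)^2+\left(\frac{m-l}2\right)^2$ is a sum of two squares.

**Criterion.** *Consider modes of order $n$ whose $(Y,N)$ lie in a fixed compact set of regular points.*

*(S) If the set consists of admissible points, there is $C$ such that, for small $\varepsilon$, the mode is stable whenever*

$$
\mathcal Q(m,l)>C\varepsilon\left(\theta^2+\min\{|J|,1\}\right)\quad\text{for all pairs }(m,l)\ne(n,n). \tag{14}
$$

*(U) Given $b>0$, for small $\varepsilon$ the mode has a growing eigenmode whenever $\mathcal Q(m,l)\le-b$ for some pair.*

*2. Proof of (S)*

We use Nyquist's argument. The main step is to show that, for real $\Omega$, the inclusion

$$
(\zeta_+-w)\overline{(\zeta_--w)}\in\left[0,|M|^2\right] \tag{15}
$$

forces $\Omega=0$ and $\sigma=\sigma_0$. By symmetry, take $\Omega\ge0$. Since $\operatorname{Re}(\zeta_\pm-w)\ge|w_1|$, Eq. (15) bounds $|\zeta_\pm|$ by a constant $K$, to which we apply Lemma 2.

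First, $|k_-|\le\varepsilon_0G$ for small $\varepsilon$. Otherwise, along a sequence with $\varepsilon\to0$, we would have $\Omega\ge\varepsilon_0^2G^2/2$ and $\omega/\Omega\to0$. Pass to a subsequence on which $(Y,N)$ converges and $G/(2\sqrt\Omega)\to A$. Equation (4) gives $\zeta_-\to-iA$, and Eq. (5) puts every limit of $\zeta_+$ in the disc $|\zeta-A|\le A$. This contradicts Eq. (12).

Lemma 2 now gives $k_-=k(l,\zeta_-)$. In particular $\Omega<\omega$, so also $k_+=k(m,\zeta_+)$, and $(m,l)$ is a pair. Put $a_+=m^2/n^2$ and $a_-=l^2/n^2$, so that $a_\pm=(1\pm\theta)(1+\eta J)\le3$. Write Eq. (10) as

$$
k^2=an^2+ih\left[a\zeta+r(a,\zeta)\right].
$$

The remainder is $r=O(\varepsilon)$, and it is analytic for $|a-1|<3/4$, $|\zeta|<2K$. Let $r_\pm=r(a_\pm,\zeta_\pm)$, $r_0=r(1,\zeta_0)$ and $\rho=(r_++r_-)/2-r_0$. The relations $k_\pm^2=k_0^2\pm\Omega$ give

$$
\tfrac12(a_+\zeta_++a_-\zeta_-)=\zeta_0+iJ-\rho,\qquad\operatorname{Re}(a_\pm\zeta_\pm)=\operatorname{Re}(\zeta_0+r_0-r_\pm). \tag{16}
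$$

Hence $J=O(1)$. For $X_\pm=(1\pm\theta)(\zeta_\pm-w)$ and $X=(X_++X_-)/2$, we obtain

$$
\begin{aligned}
X&=M+iJ+O(|\rho|+\varepsilon|J|),\\
\operatorname{Re}X_\pm&=M_1(1\pm\chi\theta)+O(|r_\pm-r_0|+\varepsilon|J|).
\end{aligned} \tag{17}
$$

By Eq. (15), $X_+$ and $X_-$ have the same argument, so $X_\pm=X\operatorname{Re}X_\pm/\operatorname{Re}X$.

Let $\tau=|\theta|+|J|$ and $d=|\zeta_+-\zeta_0|+|\zeta_--\zeta_0|$. We claim that

$$
d=O(\tau),\qquad r_\pm-r_0=O(\varepsilon\tau),\qquad\rho=O\!\left(\varepsilon(\theta^2+|J|)\right). \tag{18}
$$

For $|\theta|\ge1/2$ this is immediate. For $|\theta|<1/2$, Cauchy's estimates give $r_\pm-r_0=O(\varepsilon(\tau+d))$. Then Eq. (17) yields $X_\pm=M+O(\tau+\varepsilon d)$, so $d=O(\tau+\varepsilon d)$, and the first two bounds follow.

Next, Eq. (16) gives $\zeta_++\zeta_--2\zeta_0=O(|J|+|\rho|+\tau^2)$, while $a_++a_--2=O(|J|)$. Taylor expansion of $r$ about $(1,\zeta_0)$ then gives $\rho=O(\varepsilon(|J|+|\rho|+\tau^2))$. This implies the third bound.

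Combining Eqs. (15), (17) and (18),

$$
\begin{aligned}
(1-\theta^2)|M|^2\ge X_+\bar X_-&=|X|^2\left[1-\left(\frac{\operatorname{Re}(X_+-X_-)}{2\operatorname{Re}X}\right)^2\right]\\
&=|M+iJ|^2(1-\chi^2\theta^2)+O\!\left(\varepsilon(\theta^2+|J|)\right).
\end{aligned}
$$

Since $J=O(1)$, this contradicts Eq. (14) with a large $C$, unless $m=l=n$. In that case $\sigma=\sigma_0$ and $\tau=0$. Then $\zeta_+=\zeta_0$ by Eq. (18), so $k_+=k_0$ and $\Omega=0$.

Now consider

$$
F_\sigma(\Omega)=1-\frac{|M|^2}{(\zeta_+-w)\overline{(\zeta_--w)}} .
$$

It is analytic in the closed upper half-plane and has the same zeros there as $\Delta_\sigma$. At infinity it tends to $1-|M/w|^2>0$. We have shown that on the real axis it avoids the ray $(-\infty,0]$, except for $F_{\sigma_0}(0)=0$.

By Eq. (10), $Z'_{\sigma_0}(\omega)=-(i/h)[1+O(\varepsilon)]$. As $M_1\ge|w_1|$, it follows that

$$
F_{\sigma_0}=2i\Omega\operatorname{Im}\!\left[Z_{\sigma_0}'(\omega)/M\right]+O(\Omega^2)=-ic'\Omega+O(\Omega^2),\qquad c'>0 .
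$$

So the zero at the origin is simple, and $F_{\sigma_0}$ also avoids the ray on small upper semicircles around it. The winding numbers of both functions $F_\sigma$ along the boundary of the indented half-plane therefore vanish. There are no other zeros, and Lemma 1 applies. ∎

*3. Proof of (U)*

The inequality $\mathcal Q\le-b$ implies $|M+iJ|<|M|$ and $1-\theta^2\ge b/|M|^2$. Thus $J$ is bounded, and $m,l$ are comparable to $n$. Put $\Omega=(m^2-l^2)/2+ih\lambda$, with $\lambda$ in a compact subset of $\operatorname{Re}\lambda>0$, and take $\sigma=(-1)^{m+1}$. By Eq. (10),

$$
k_+^2-m^2=ih[\zeta_0+iJ+\lambda+O(\varepsilon)],\qquad k_-^2-l^2=ih[\zeta_0+iJ+\bar\lambda+O(\varepsilon)].
$$

Expanding Eq. (4) about $m$ and $l$ shows that the brackets equal $(1\pm\theta)\zeta_\pm+O(\varepsilon)$. Hence

$$
(1-\theta^2)\frac{\Delta_\sigma}D=(\lambda+M+iJ-\theta w)(\lambda+\bar M-iJ+\theta\bar w)-(1-\theta^2)|M|^2+O(\varepsilon).
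$$

The quadratic has the roots $\lambda=i\theta w_2-M_1\pm(W_1+iW_2)$, where $W_1\ge0$ and

$$
(W_1+iW_2)^2=(1-\theta^2)|M|^2+[\chi\theta M_1+i(M_2+J)]^2 .
$$

The real and imaginary parts of this relation give

$$
(W_1^2-M_1^2)(1+W_2^2/M_1^2)=-\mathcal Q\ge b.
$$

One root therefore has a positive real part that is bounded away from zero. It persists for small $\varepsilon$ by Rouché's theorem. ∎

*4. A simple sufficient condition*

In the setting of (S), fix $b>0$. If $\varepsilon h$ is small enough, the mode is stable provided that

$$
j\,(j+2M_2h)\ge b|j|\quad\text{for all pairs }(m,l). \tag{19}
$$

To see this, rewrite Eq. (13) as

$$
\mathcal Q=(1-\chi^2)\theta^2|M|^2+(1-\chi^2\theta^2)J(J+2M_2).
$$

Both terms are nonnegative. By Eq. (11), $1-\chi=\operatorname{Re}\zeta_0/M_1\ge c/h$, so the first term is at least $c\theta^2/h$. The second is at least $b|J|/2h$ when $\theta^2\le1/2$. Thus $\mathcal Q\ge(c/h)(\theta^2+\min\{|J|,1\})$, which implies Eq. (14).

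Since $j$ is an integer, Eq. (19) holds automatically if $|2M_2h|\le1-b$.

### E. Upper bounds on the number of stable modes

Let $\beta\ne0$ and let $\Gamma_2$ be fixed. Then $\nu\to0$, and $|Y|$ is bounded below on $0\le t\le1$. Put $\mu=1/2$ for $B>0$ and $\mu=2/3$ for $B<0$.

We first show that, for some $C$ and all large $G$, every mode with $\kappa\ge CG^\mu$ has a growing eigenmode. Otherwise there is a sequence of modes without one, with $G\to\infty$ and $\kappa/G^\mu\to\infty$. We may assume that $t$ converges and $\kappa/G\to y\in[0,1]$. If $y>0$, then $|2k_0/(GY)-1|=|e^{i\pi k_0}|\to1$, so the limit satisfies $\operatorname{Re}Y=y$ and $t=1-y$.

*The case $y=0$.* Here $\varepsilon\to0$ and $h\to\infty$, so $t\to1$ by Eq. (11). The limit is regular, with

$$
P=-1-2i\beta,\qquad D=3\beta^2,\qquad M=(1+i\beta)/3\beta^2 . \tag{20}
$$

Take $(m,l)=(p+q,p-q)$. For $\beta<0$, let $p=n$ and $q=\lfloor\sqrt{-M_2h}\rfloor$. For $\beta>0$, we use the construction of Bambah and Chowla [13]:

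$$
p=\left\lfloor\sqrt{n^2-M_2h}\right\rfloor,\qquad q=\left\lfloor\sqrt{n^2-M_2h-p^2}\right\rfloor .
$$

This gives $q=O(\sqrt n)$ and $j=-M_2h+O(\sqrt n)$, where $\sqrt n=o(h)$ because $n/G^{2/3}\to\infty$. For both signs of $\beta$, then, $\theta\to0$ and $J+M_2\to0$. Hence $\mathcal Q\to-1/9\beta^2$, and (U) gives a growing eigenmode.

*The case $0<y<1$.* In the limit, $\operatorname{Re}P+|N|=y-t+t\sqrt{1+\beta^2}>y$. So there is $V\ne2y$ with $|V-P|=|N|$ and $\operatorname{Re}V>y$. Write $2y/V-1=T_0e^{i\psi}$, where $0<T_0<1$.

For real $\Omega_0=O(\kappa^{3/2})$,

$$
k_++k_-=2\kappa-\Omega_0^2/4\kappa^3+o(1).
$$

Choose $\Omega_0$ so that this sum is $2\psi/\pi+o(1)$ modulo 2. A further shift of $\Omega_0$ by $O(\kappa)$ changes the sum by $o(1)$, and can be chosen to make $e^{i\pi k_+}\to e^{i\psi}$. Then $e^{i\pi k_-}\to e^{i\psi}$ as well.

Consequently $\Delta_1(\Omega_0+2\kappa\lambda)$ converges, locally uniformly in $\operatorname{Im}\lambda>0$, to the polynomial in $T=e^{i\pi\lambda}$ obtained from Eq. (7) with

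$$
\zeta_+=(1+e^{i\psi}T)/2y,\qquad\bar\zeta_-=(1+e^{-i\psi}T)/2y .
$$

It vanishes at $T=T_0$, where $\zeta_\pm=1/V$. Its coefficients of $T^2$ and $T^0$ are $(|P|^2-|N|^2)/4y^2$ and $(|2y-P|^2-|N|^2)/4y^2$. They differ because $\operatorname{Re}P\ne y$, so the polynomial is not identically zero. Hurwitz's theorem gives a growing eigenmode.

*The case $y=1$.* Now $N\to0$ and $P\to1$. Parametrize $\Omega$ by $k_+=2\lfloor\kappa/8\rfloor+\lambda$, with $\operatorname{Im}\lambda>0$. Then $|\zeta_-|\le G/|k_-|\to4/\sqrt{31}<1$, and

$$
\Delta_1/(1-\bar P\bar\zeta_-)\to1-2(1+e^{i\pi\lambda}).
$$

The limit vanishes at $e^{i\pi\lambda}=-1/2$, and Hurwitz's theorem again gives a growing eigenmode. All three cases are thus contradictory.

It remains to count the modes with $\kappa<CG^\mu$. Those with $|k_0|\le\varepsilon_0G$ have an order $n=O(G^\mu)$, and solve $1-t-(g/h)|Y|^2+O(\varepsilon)=0$. If $g/h$ is below a small constant, the left side has a negative first derivative in $t$. Otherwise it has a negative second derivative. So each order carries at most two modes.

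The other modes have $k_0=g/2Q+iQ$ with $Q>\varepsilon_0G/2$. In this range, $d(1/Z_\sigma)/dQ=(2i/G)[1+o(1)]$. The necessary condition $\operatorname{Im}(1/Z_\sigma)-\beta\operatorname{Re}(1/Z_\sigma)=\nu-\beta$ therefore has at most one root for each parity. This proves the upper bounds in (a) and (b).

## III. THE SYSTEM WITH SELF-FOCUSING

Let $B/E=\tan\alpha\in(0,1/3]$. Consider the point $\nu=0$, $t=\cos\alpha$, and put $p=2\cos\alpha-1$. At this point,

$$
N=e^{-i\alpha},\qquad P=-p+2i\sin\alpha,\qquad D=4(1-\cos\alpha),\qquad M=1/D,\qquad\operatorname{Re}\zeta_0=\tfrac12 .
$$

The point is regular, and $M_2=0$.

To verify Eq. (12), multiply $\zeta,A,w,M$ by $D$, so that $w=\bar P$ and $M=1$. A violation requires $A>0$, since $|w|>|M|$. With $\xi=A-2\sin\alpha$, it has the form

$$
\zeta=-iA+f\,(p-i\xi),\qquad f\in\mathbb R,\qquad f\,(p^2+\xi^2)\le S^2-\xi^2,
$$

where $S=\sqrt{1-p^2}$. The condition $|\zeta-A|\le A$ implies $f\ge0$ and $A\le2f(p-\xi)$. Also $A\ge\sqrt2S+\xi$, because $S^2=4\cos\alpha(1-\cos\alpha)\le2\sin^2\alpha$.

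Completing squares gives the two inequalities

$$
2p(p-\xi)\le(\sqrt2+1)(p^2+\xi^2),\qquad S^2-\xi^2\le2(\sqrt2-1)S(\sqrt2S+\xi).
$$

It follows that

$$
A\le(\sqrt2+1)(S^2-\xi^2)/p\le(2S/p)A,
$$

that is, $p^2\le4/5$. But $p^2\ge(6/\sqrt{10}-1)^2>4/5$. Hence the point is admissible.

Choose a closed interval of $t$ around $\cos\alpha$ on which, for small $\nu$, the point $(Y,N)$ stays admissible and $|2M_2g/\operatorname{Re}\zeta_0|<1/3$. At $\nu=0$, the function $g/\operatorname{Re}\zeta_0$ is rational and nonconstant in $t$. The interior of its range therefore contains an interval $[h_1,h_2]$ with $h_1<h_2$.

For large $G$, Eq. (11) and the intermediate value theorem give a mode of every order $n$ with

$$
h_1L\Gamma_1\le n^2\le h_2L\Gamma_1 .
$$

These modes have $|2M_2h|<1/2$, so all of them are stable by Eq. (19). Their parities alternate, which completes the proof of (a).

Thus self-focusing does not exclude stable multi-peak modes. There is no conflict with the simulations of Ref. [4], whose self-focusing examples have $B\ge E$.

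## IV. THE SYSTEM WITH SELF-DEFOCUSING

### A. The arithmetic condition

Every regular point with $\operatorname{Im}P\le0$ is admissible. Indeed, $w_2\ge0$ gives $|-iA-w|\ge|w|>|M|$. A violation of Eq. (12) would then mean $\zeta-w=f\,(-iA-w)$ with $0\le f<1$. This gives $\operatorname{Re}\zeta=(1-f)w_1<0$, which is outside the disc.

Let $\beta>0$. By Eq. (20), we can fix $t_1<1$ so that $(Y,N)$ is admissible and $1/4\beta<M_2<1/2\beta$ for $t\in[t_1,1]$ and small $\nu$. Take $C_0$ large and $c_0$ small, and let

$$
C_0G^{1/2}\le n\le c_0G^{2/3}. \tag{21}
$$

Then $h$ is large and $\varepsilon h$ is small, so the right side of Eq. (11) lies between $g/2h$ and $2g/h$. The left side is larger than this at $t=t_1$ and vanishes at $t=1$. Hence each order in the range (21) carries a mode with $t\in(t_1,1)$. By Eq. (19),

$$
\text{this mode is stable if }\ [\,n^2-h/\beta-1,\ n^2)\ \text{ contains no sum of two squares.} \tag{22}
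$$

Sums of two squares in this interval do cause instabilities. For $n=2q^2+1$, the pair $(2q^2+2q,\,2q^2-2q)$ has $j=-1$ and $\theta\to0$. If $h$ stays bounded and $h\ge4\beta$, then $\mathcal Q\le-h^{-2}+o(1)$, and the mode is unstable by (U).

### B. The number of stable orders

**Lemma 3.** *For large $X$ and $1\le H\le\sqrt{\ln X}$, the number of positive integers $n\le X$ such that $[n^2-H,n^2)$ contains a sum of two squares is $O(XH/\sqrt{\ln X})$.*

The proof follows the usual treatment of moments of $L(1,\chi)$, cf. Ref. [14]. It uses three standard tools [15], in which $p$ denotes a prime.

* *The upper-bound sieve.* Suppose that, for each $p$, a fraction $\varrho(p)\le\min\{2/p,1/2\}$ of the classes modulo $p^2$ is removed. Then $O\big(X\prod_{p\le X}(1-\varrho(p))\big)$ integers $n\le X$ remain.
* *The large sieve.* The sum of $\big|\sum_{R<n\le2R}c_n\psi(n)\big|^2$ over primitive characters $\psi$ of conductor at most $Q$ is $O\big((R+Q^2)\sum|c_n|^2\big)$.
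* *The Siegel–Walfisz theorem.* One has $\sum_{p\le x}\psi(p)=O(x/\ln^2x)$, uniformly for nonprincipal $\psi$ of modulus at most $4\ln^{10}x$.

*Proof.* We may assume that $H$ is large. Fix an integer $1\le v\le H$. If $n^2-v$ is a sum of two squares, no prime $p\equiv3\pmod4$ divides it exactly once. When the Legendre symbol $(v/p)$ equals 1, this removes $2(p-1)$ classes of $n$ modulo $p^2$.

The sum of $1/p$ over $p\le X$, $p\equiv3\pmod 4$, is $\frac12\ln\ln X+O(1)$. The sieve therefore bounds the number of such $n$ by a constant times

$$
\frac X{\sqrt{\ln X}}\,\frac v{\varphi(v)}\,e^{-S_v},\qquad S_v=\sum_{p\le X,\ p\equiv3\,(4)}\frac{(v/p)}p ,
$$

where $\varphi$ is Euler's function. Since $\sum_{v\le H}(v/\varphi(v))^2=O(H)$, the Cauchy–Schwarz inequality reduces the lemma to

$$
\sum_{v\le H}e^{-2S_v}=O(H). \tag{23}
$$

Split $S_v=S_v'+S_v''+S_v'''$ at $p=H^2$ and $p=\exp(H^{1/10})$.

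*Small primes.* For $3\le y\le H^{1/3}$, let $T_v$ be the part of $S_v$ with $y<p\le H^{1/3}$. For distinct odd primes, $\big|\sum_{v\le H}(v/pp')\big|\le pp'$. Hence

$$
\sum_{v\le H}T_v^2=O(H/y+H^{2/3})=O(H/y).
$$

The remaining primes in $S'_v$ contribute at most $\ln\ln y+O(1)$ in modulus. So $e^{|S_v'|}\le C\ln y$ for all but $O(H/y)$ values of $v$. For $y>H^{1/3}$ this holds for every $v$. Summing over dyadic $y$ gives $\sum_ve^{2|S_v'|}=O(H)$.

*Intermediate primes.* Here $(v/p)$ depends only on the squarefree part $v_0$ of $v$. Distinct $v_0$ give distinct primitive characters of conductor at most $4H$. By the large sieve, each dyadic block of $S''$ has $\ell^2$ norm $O(1)$ as a function of $v_0$. There are $O(H^{1/10})$ blocks, so $|S''|>1$ for only $O(H^{1/5})$ values of $v_0$, and hence for $O(H^{7/10})$ values of $v$. For these we use the trivial bound $|S_v'+S_v''|\le\frac1{10}\ln H+O(1)$. They contribute $O(H^{9/10})$ to $\sum_v e^{-2(S_v'+S_v'')}$.

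*Large primes.* The function $\frac12[(v/p)-(-v/p)]$ equals $(v/p)$ for $p\equiv3\pmod4$ and vanishes at other odd primes. The character $(-v/\cdot)$ is nonprincipal, and $(v/\cdot)$ is either nonprincipal or nonnegative. The Siegel–Walfisz theorem and partial summation give $S_v'''\ge-C$.

The three estimates prove Eq. (23). ∎

Now take $X=c_1G^{1/2}(\ln G)^{1/4}$ and $H=\eta X^2/\beta+1$. For large $G$, all $n\in[X/2,X]$ lie in the range (21), and $H=O(c_1^2\sqrt{\ln X})$. If $c_1$ is small, Lemma 3 shows that the condition in (22) fails for at most $X/10$ of these orders. At least $X/10$ odd orders and $X/10$ even orders are therefore stable. This completes the proof of (b).

## V. THE SYSTEM WITHOUT THE KERR TERM ($B=0$)

Let $\beta=0$ and fix $\nu\ne0$. At $t=1$ we have $P=-1+i\nu$, $D=\nu^2$ and $|M|=|w_1|$. Both factors in Eq. (12) then have real part at least $|M|$. A violation would force $\zeta-w=|w_1|$, that is, $\zeta=iw_2\ne0$. This lies outside every disc $|\zeta-A|\le A$, so the point is admissible for either sign of $\nu$.

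As in Section IV A, every order in the range (21) carries a mode with $t\in(t_1,1)$, where $t_1$ may be taken close to 1. Equations (8) and (11) give

$$
2M_2h=\frac{4\nu t}D\,h\operatorname{Re}\zeta_0=\frac{4\nu t}D\left[g+O(\varepsilon h)\right].
$$

By the choice of $t_1$ and $c_0$, this is as close to $4g/\nu$ as we wish.

For a repulsive potential with $\nu<-4g=-32\gamma L^2/\pi^2$, we obtain $|2M_2h|\le1-b$ for some $b>0$. All these modes are then stable.

For an attractive potential, $0<2M_2h<H-1$ with a fixed $H$. Condition (19) holds unless $[n^2-H,n^2)$ contains a sum of two squares. By Lemma 3, that happens for only $o(G^{2/3})$ orders. This proves (c).

## VI. CONCLUSIONS

A pair of HSs supports arbitrarily many coexisting stable multi-peak modes. For the self-defocusing system with cubic loss, in which Ref. [4] found up to eight, it is enough to raise the gain with all other coefficients fixed. The stability is nonlinear and exponential, and holds against perturbations of either parity.

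Multi-stability also occurs in two settings where the earlier simulations found no stable higher-order stationary modes. One is moderate self-focusing, where the number of stable modes is of exact order $\Gamma_1^{1/2}$. The other is pure cubic loss with an attractive potential proportional to the gain.

At large $n^2/\Gamma_1$, the sign of the Kerr term decides on which side of $n^2$ the destabilizing resonances lie. Under self-focusing they lie above $n^2$, where the numbers $n^2+q^2$ are always available. Under self-defocusing they lie below $n^2$, where a gap between sums of two squares can protect the mode. This is the source of the additional logarithmic factor.

The results concern ideal δ-functions and large gain, and we have not computed the gain at which the bounds take effect. The exact order of $\mathcal N$ under self-defocusing remains open. The mean spacing of sums of two squares suggests that the lower bound in (b) is the true order, but we have not proved this. Asymmetric modes and HSs of finite width are also left for further study.

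## REFERENCES

[1] W. C. K. Mak, B. A. Malomed, and P. L. Chu, Phys. Rev. E **67**, 026608 (2003).

[2] C.-K. Lam, B. A. Malomed, K. W. Chow, and P. K. A. Wai, Eur. Phys. J. Special Topics **173**, 233 (2009).

[3] C. H. Tsang, B. A. Malomed, C.-K. Lam, and K. W. Chow, Eur. Phys. J. D **59**, 81 (2010).

[4] C. H. Tsang, B. A. Malomed, and K. W. Chow, Phys. Rev. E **84**, 066609 (2011); arXiv:1112.1748.

[5] B. A. Malomed, arXiv:1408.3579.

[6] D. A. Zezyulin, Y. V. Kartashov, and V. V. Konotop, Opt. Lett. **36**, 1200 (2011); Y. V. Kartashov, V. V. Konotop, and V. A. Vysloukh, Phys. Rev. A **83**, 041806(R) (2011).

[7] K. W. Chow, E. Ding, B. A. Malomed, and A. Y. S. Tang, arXiv:1308.2807.

[8] J. D. Töpfer, H. Sigurdsson, L. Pickup, and P. G. Lagoudakis, Commun. Phys. **3**, 2 (2020); arXiv:1905.09092.

[9] S. Yanchuk and P. Perlikowski, Phys. Rev. E **79**, 046221 (2009); B. Fiedler, A. López Nieto, R. H. Rand, S. M. Sah, I. Schneider, and B. de Wolff, arXiv:1906.06602.

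[10] R. Adami and A. Teta, J. Funct. Anal. **180**, 148 (2001).

[11] V. S. Buslaev, A. I. Komech, E. A. Kopylova, and D. Stuart, Commun. Partial Differ. Equ. **33**, 669 (2008).

[12] G. Gripenberg, S.-O. Londen, and O. Staffans, *Volterra Integral and Functional Equations* (Cambridge University Press, 1990), Chaps. 2 and 7.

[13] R. P. Bambah and S. Chowla, Proc. Natl. Inst. Sci. India **13**, 101 (1947).

[14] A. Granville and K. Soundararajan, Geom. Funct. Anal. **13**, 992 (2003).

[15] H. Iwaniec and E. Kowalski, *Analytic Number Theory* (American Mathematical Society, 2004), Chaps. 5–7.
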